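\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\XX}{\mathfrak X}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\CC}{\mathfrak C}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Products of $n$ orthogonal projections and contractive polynomials}
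\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we characterize the Hilbert space operators which are products of $n$ orthogonal projections. Up to a dimension condition, $T$ is such a product if and only if some operator polynomial of degree at most $n-2$, contractive on the unit circle, equals $T$ at $0$ and $P_{\overline{R(T)}}P_{N(T)^\perp}$ at $1$. For $n=2$ this is Crimmins' theorem, and for $n=3$ it is one explicit inequality. For $n\ge4$ we prove that no criterion can test only boundedly many vectors at a time.
\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a separable complex Hilbert space of finite or infinite dimension, $L(\cH)$ is its algebra of bounded operators, and $\cP$ is the set of orthogonal projections, which we simply call projections. The purpose of this paper is to determine, for every $n\ge 2$, the set
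$$
\XX_n=\{P_1P_2\cdots P_n:\ P_1,\dots,P_n\in\cP\}.
$$
Given $T\in L(\cH)$, with range $R(T)$ and nullspace $N(T)$, put $\M=\overline{R(T)}$ and $\N=N(T)^\perp$, and let $P_\M,P_\N$ be the projections onto these subspaces. By a theorem of Crimmins, $T\in\XX_2$ exactly when $T=P_\M P_\N$. We show that this is the degree zero case of an interpolation theorem: $T\in\XX_n$ if and only if there is a polynomial $F$ with coefficients in $L(\N,\M)$ such that
\begin{equation}\label{int}
\deg F\le n-2,\quad \sup_{|z|=1}\|F(z)\|\le1,\quad F(0)=T|_\N,\quad F(1)=P_\M|_\N,
\end{equation}
and $F$ satisfies a dimension condition. For matrices, that condition is $\rank(I-F(z)^*F(z))\le\dim N(T)$ for $|z|=1$. It holds automatically for matrices whose rank is at most half their size, and in any dimension if $\|P_\M P_\N\|<1$ or if $N(T)\cap N(T^*)$ is infinite dimensional.

For $n=3$ there is only one candidate for $F$, and (\ref{int}) becomes
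\begin{equation}\label{three}
|\langle Tx,y\rangle|+|\langle x-Tx,y\rangle|\le\|x\|\,\|y\|\qquad(x\in\N,\ y\in\M).
\end{equation}
We prove that three is the largest number of factors with a criterion of this kind. For every $n\ge4$ and every $d$ there is a matrix outside $\XX_n$ which coincides, on each subspace of dimension less than $d$, with some element of $\XX_n$ having the same range and nullspace.

The case of two factors has a long history. Crimmins' theorem, including the equivalent identity $T^2=TT^*T$, appears in the paper of H. Radjavi and J. P. Williams \cite{RW}. A result of Z. Sebesty\'en \cite{S} gives the criterion $\|Tx\|^2=\langle Tx,x\rangle$ for $x\in\N$. G. Corach and A. Maestripieri \cite{CM}, whose paper is our starting point, related the two criteria, described all factorizations of an element of $\XX_2$, and showed that $P_\M P_\N$ is the optimal one. For recent work on $\XX_2$ see J. Bhattacharjee and J. Sarkar \cite{BS}, and for two positive factors see \cite{CDMM,LPW}. A. Arias and S. Gudder \cite{AG} characterized the products $PQP$: they are the positive contractions $A$ with $\dim\overline{R(A-A^2)}\le\dim N(A)$. When the number of factors is left free, K.-H. Kuo and P. Y. Wu \cite{KW} found the matrices which are products of projections. T. Oikhberg \cite{O} did the same for operators of norm less than one, and estimated the number of factors. W. Swartworth et al.\ \cite{SNW} determined the union of the numerical ranges of the elements of $\XX_n$. We know of no earlier description of $\XX_n$ itself for any $n\ge3$.

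The paper is organized as follows. Section 2 recalls two known factorization results for operator polynomials. Section 3 contains the characterization of $\XX_n$, its dual form as a family of inequalities, and a convexity theorem. We evaluate the dimension condition whenever $\M+\N$ is closed. When $\M+\N$ is not closed we have no general formula for it, but we show that (\ref{int}) alone then decides whether $T$ lies in the norm closure of $\XX_n$. Section 4 treats three factors and extends the optimal factorization of \cite{CM}. Section 5 contains the negative result for $n\ge4$. In Section 6, for operators with a large enough nullspace, we find the exact number of factors in the normal case and the sharp norm bound which guarantees $n$ factors.

The two tools of Section 2 have been combined before, with a different aim, in the design of lossless filter banks \cite{Va} and in quantum signal processing \cite{H,MW}. What we add in Section 3 is that the canonical choice of the first and last factors turns membership in $\XX_n$ into a two-point interpolation problem.

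\section{Preliminaries}

All Hilbert spaces are separable, so dimensions lie in $\{0,1,\dots,\infty\}$. We write $\rank A=\dim\overline{R(A)}=\dim N(A)^\perp$, and $A^\dagger$ is the Moore-Penrose pseudoinverse. The operator $T\oplus0$ acts on $\cH\oplus\cH$, and we keep the notation $\XX_n$ on that space. The unit circle is $\T$, and $x\otimes y$ is the operator $\langle\,\cdot\,,y\rangle x$.

Let $\M,\N$ be closed subspaces. If $\M+\N$ is closed, then $P_{\M^\perp}$ is bounded below on $\N\ominus(\M\cap\N)$, because it maps this space injectively onto the closed subspace $(\M+\N)\cap\M^\perp$. Also, $\|P_\M P_\N\|<1$ if and only if $\M+\N$ is closed and $\M\cap\N=\{0\}$ (see \cite[Theorem 2.1]{CM}).

The first tool is M. Rosenblum's operator Fej\'er-Riesz theorem \cite{R}.

\begin{teo}\label{FR}
Let $\Delta(z)=\sum_{j=-k}^k\Delta_jz^j$ have coefficients in $L(\N)$ and satisfy $\Delta(z)\ge0$ on $\T$. There are a Hilbert space $\cG$ and a polynomial $G$ of degree at most $k$, with coefficients in $L(\N,\cG)$, such that $\Delta=G^*G$ on $\T$ and $G$ is outer, i.e., $GH^2(\N)$ is dense in $H^2(\cG)$.
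\end{teo}

Evaluating at a point shows that the outer factor $G(z)$ has dense range for each $|z|<1$. Moreover, if $G'$ is any polynomial with $G'^*G'=\Delta$ on $\T$, then for $x\in\N$
\begin{equation}\label{outer}
\|G'(0)x\|\le\inf_h\|G'(x+zh)\|_{H^2}=\inf_h\|G(x+zh)\|_{H^2}=\|G(0)x\|,
\end{equation}
where $h$ runs over $H^2(\N)$.

For $Q\in\cP$ put
$$
B_Q(z)=Q+z(I-Q).
$$
Then $B_Q$ is unitary on $\T$, $B_Q(0)=Q$ and $B_Q(1)=I$. The second tool is the standard factorization of lossless polynomials (cf.\ \cite{Va}). We include its proof.

\begin{lem}\label{peel}
Let $X$ be a polynomial of degree at most $k$, with coefficients in $L(\N,\cH)$, such that $X(z)$ is an isometry for every $z\in\T$. Then there are $Q_1,\dots,Q_k\in\cP$ with $X(z)=B_{Q_k}(z)\cdots B_{Q_1}(z)X(1)$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and $X(z)=\sum_jX_jz^j$. The coefficient of $z^k$ in $X^*X=I$ gives $X_0^*X_k=0$. Let $Q_k$ be the projection onto $\overline{R(X_0)}$, so that $(I-Q_k)X_0=0$ and $Q_kX_k=0$. Then
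$$
B_{Q_k}(z)^{-1}X(z)=Q_kX(z)+z^{-1}(I-Q_k)X(z)
$$
is a polynomial of degree at most $k-1$. It is isometric on $\T$ and equals $X(1)$ at $1$, so induction applies.
\end{proof}

\section{The set of products $P_1\cdots P_n$}

We first fix the outer factors. For closed subspaces $\M,\N$ and $k\ge0$, let
$$
\ZZ_k(\M,\N)=\{P_\M Q_k\cdots Q_1P_\N:\ Q_1,\dots,Q_k\in\cP\}.
$$
If $T=P_1\cdots P_n$, then $\overline{R(T)}\subseteq R(P_1)$ and $N(T)^\perp\subseteq R(P_n)$. Since $T=P_{\overline{R(T)}}TP_{N(T)^\perp}$, we obtain, as in the case $n=2$,
\begin{equation}\label{ends}
T\in\XX_n\iff T\in\ZZ_{n-2}\big(\overline{R(T)},N(T)^\perp\big).
\end{equation}

Let $\cF_k(\M,\N)$ be the set of polynomials $F$ of degree at most $k$, with coefficients in $L(\N,\M)$, which are contractive on $\T$ and satisfy $F(1)=P_\M|_\N$. This set is convex. The coefficients of its elements are contractions, so it is compact for coefficientwise convergence in the weak operator topology.

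A \emph{complement} of $F\in\cF_k(\M,\N)$ is a polynomial $G$ of degree at most $k$, with coefficients in $L(\N,\cG)$ for some Hilbert space $\cG$, such that $F^*F+G^*G=I$ on $\T$. By Theorem \ref{FR}, $F$ has an outer complement. Every complement satisfies
\begin{equation}\label{G1}
\|G(1)x\|=\|P_{\M^\perp}x\|\qquad(x\in\N).
\end{equation}
Define
$$
\delta_k(F)=\min\{\dim N(G(1)^*):\ G\text{ is a complement of }F\}.
$$

\begin{teo}\label{fixed}
For all closed subspaces $\M,\N$ and all $k\ge0$,
$$
\ZZ_k(\M,\N)=\{F(0)P_\N:\ F\in\cF_k(\M,\N),\ \delta_k(F)\le\dim(\M^\perp\cap\N^\perp)\}.
$$
\end{teo}

\begin{proof}
Given $Q_1,\dots,Q_k\in\cP$, put $X=B_{Q_k}\cdots B_{Q_1}|_\N$ and $F=P_\M X$. Then $F\in\cF_k(\M,\N)$ and $F(0)P_\N=P_\M Q_k\cdots Q_1P_\N$. The polynomial $G=P_{\M^\perp}X$, with $\cG=\M^\perp$, is a complement of $F$, and $G(1)^*=P_\N|_{\M^\perp}$ has nullspace $\M^\perp\cap\N^\perp$.

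Conversely, let $F\in\cF_k(\M,\N)$ have a complement $G$ such that $\dim N(G(1)^*)\le\dim(\M^\perp\cap\N^\perp)$. By (\ref{G1}), the map $G(1)x\mapsto P_{\M^\perp}x$ extends to a unitary operator from $\overline{R(G(1))}$ onto
$$
\overline{P_{\M^\perp}\N}=\M^\perp\ominus(\M^\perp\cap\N^\perp).
$$
By the dimension inequality it extends further to an isometry $V:\cG\to\M^\perp$. The polynomial $X=F+VG$ is isometric on $\T$, and $X(1)$ is the inclusion of $\N$ in $\cH$. Lemma \ref{peel} gives $X(0)=Q_k\cdots Q_1|_\N$ for some $Q_j\in\cP$. Hence $F(0)=P_\M Q_k\cdots Q_1|_\N$.
\end{proof}

The next result evaluates $\delta_k(F)$ directly from $F$.

\begin{pro}\label{delta}
Let $F\in\cF_k(\M,\N)$ and $\Delta(z)=I-F(z)^*F(z)$, $z\in\T$.
\begin{enumerate}
\item If $F(0)$ is isometric on a closed subspace $\cE\subseteq\N$, possibly $\{0\}$, then $\delta_k(F)$ and $\rank\Delta(z)$ are at most $\dim(\N\ominus\cE)$.
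\item Let $\M+\N$ be closed, and write $\Delta=(\Delta_{ij})$ with respect to $\N_0=\M\cap\N$ and $\N_1=\N\ominus\N_0$. Then $\Sigma=\Delta_{00}-\Delta_{01}\Delta_{11}^{-1}\Delta_{10}$ is defined near $1$, and
$$
\delta_k(F)=\lim_{z\to1,\ z\in\T\setminus\{1\}}\rank\Sigma(z).
$$
The minimum defining $\delta_k(F)$ is attained by the outer complement. In particular, $\delta_k(F)=0$ if $\|P_\M P_\N\|<1$.
\item If $\dim\N<\infty$, then $\delta_k(F)\le\dim(\M^\perp\cap\N^\perp)$ if and only if $\rank\Delta(z)\le\dim\M^\perp$ for all $z\in\T$.
\end{enumerate}
\end{pro}

\begin{proof}
1. Let $G$ be the outer complement. By Parseval's identity, the coefficients of $F$ and $G$ satisfy $\sum_j\|F_jx\|^2+\sum_j\|G_jx\|^2=\|x\|^2$. Thus $G(0)$ vanishes on $\cE$. Since $G(0)$ has dense range, $\dim\cG\le\dim(\N\ominus\cE)$. Both quantities in the statement are at most $\dim\cG$.

2. Let $G$ be any complement. By (\ref{G1}), $G(1)$ vanishes on $\N_0$ and is bounded below on $\N_1$. Hence $\Delta_{11}$ is invertible near $1$. Write $G=(G_{ij})$ with respect to $\N_0\oplus\N_1$ and $\cG_0\oplus\cG_1$, where $\cG_0=N(G(1)^*)$ and $\cG_1=R(G(1))$. The block $G_{11}$ is invertible on a disc centred at $1$, and on this disc
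$$
\Lambda=G_{00}-G_{01}G_{11}^{-1}G_{10}:\N_0\to\cG_0
$$
is holomorphic. For $z\in\T$ near $1$, the operators $\Sigma(z)$ and $\Lambda(z)$ have the same nullspace, namely the set of $x_0\in\N_0$ such that $G(z)(x_0+x_1)=0$ for some $x_1\in\N_1$. Therefore
\begin{equation}\label{ranks}
\rank\Sigma(z)=\rank\Lambda(z)\le\dim N(G(1)^*).
\end{equation}

Now let $G$ be outer. The row operator $(I,\,-G_{01}G_{11}^{-1})$ is surjective, and its product with $G$ is $(\Lambda,\,0)$. So $\Lambda(z)$ has dense range at the points of the disc with $|z|<1$. Consequently, for each finite $r\le\dim\cG_0$, some $r\times r$ minor of $\Lambda$ is a nonzero holomorphic function. It has no zeros in a punctured neighbourhood of $1$. Hence $\rank\Sigma(z)\to\dim\cG_0$. By (\ref{ranks}), no complement gives a smaller value.

3. Here $\M+\N$ is closed, and $\rank\Delta(z)=\dim\N_1+\rank\Sigma(z)$ near $1$. The rank of $\Delta$ is maximal outside a finite subset of $\T$. So item 2 gives $\max_\T\rank\Delta=\dim\N_1+\delta_k(F)$. On the other hand, $\dim\M^\perp=\dim\N_1+\dim(\M^\perp\cap\N^\perp)$.
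\end{proof}

Whenever an operator $T$ is given, $\M$ and $\N$ denote $\overline{R(T)}$ and $N(T)^\perp$. We say that $T$ \emph{has enough room} if at least one of the following holds:
\begin{enumerate}
\item[(R1)] $\rank(T-T^2)\le\dim(N(T)\cap N(T^*))$;
\item[(R2)] $T$ has finite rank and $\rank(T-T^2)\le\dim N(T)$;
\item[(R3)] $\|P_\M P_\N\|<1$.
\end{enumerate}
We can now state the main theorem.

\begin{teo}\label{main}
Let $T\in L(\cH)$ and $n\ge2$.
\begin{enumerate}
\item $T\in\XX_n$ if and only if (\ref{int}) has a solution $F$ with
$$\delta_{n-2}(F)\le\dim(N(T)\cap N(T^*)).$$
\item If $T$ has finite rank, then $T\in\XX_n$ if and only if (\ref{int}) has a solution $F$ with $\rank(I-F(z)^*F(z))\le\dim N(T)$ for all $z\in\T$.
\item If $T$ has enough room, then $T\in\XX_n$ if and only if (\ref{int}) has a solution.
\end{enumerate}
\end{teo}

\begin{proof}
Item 1 follows from (\ref{ends}) and Theorem \ref{fixed}. If $T$ has finite rank then $\dim\M^\perp=\dim N(T)$, so item 2 follows from Proposition \ref{delta}(3).

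For item 3, let $F$ solve (\ref{int}). Then $T$ is a contraction, so $\cE=N(I-T)$ equals $N(I-T^*)$ and lies in $\N$. Since $N(T-T^2)=N(T)\oplus\cE$, we have $\dim(\N\ominus\cE)=\rank(T-T^2)$. By Proposition \ref{delta}(1), (R1) implies the condition in item 1, and (R2) implies the condition in item 2. Under (R3), $\delta_{n-2}(F)=0$.
\end{proof}

For an arbitrary operator, the solvability of (\ref{int}) has the following meaning. Item 3 expresses it without an unknown polynomial.

\begin{teo}\label{stable}
For $T\in L(\cH)$ and $n\ge3$, these conditions are equivalent:
\begin{enumerate}
\item $T\oplus0\in\XX_n$;
\item problem (\ref{int}) has a solution;
\item for all finite families $x_i\in\N$, $y_i\in\M$, $z_i\in\T$ such that
$$
\sum_iz_i^j(1-z_i)\,x_i\otimes y_i=0\qquad(1\le j\le n-3),
$$
one has
$$
\Big|\sum_i\langle(1-z_i)Tx_i+z_ix_i,\,y_i\rangle\Big|\le\sum_i\|x_i\|\,\|y_i\|.
$$
\end{enumerate}
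If $\M+\N$ is not closed, they are also equivalent to:
\begin{enumerate}
\item[4.] $T$ belongs to the norm closure of $\XX_n$.
\end{enumerate}
\end{teo}

\begin{proof}
Put $k=n-2$ and $S=P_\M|_\N$.

1 $\leftrightarrow$ 2: The operator $T\oplus0$ satisfies (R1) and gives the same problem (\ref{int}) as $T$.

2 $\to$ 3: A solution has the form
$$
F(z)=(1-z)T|_\N+zS+\sum_{j=1}^{k-1}z^j(1-z)C_j.
$$
Since $\langle C_jx,y\rangle=\tr(C_j(x\otimes y))$, the sum to be estimated is equal to $\sum_i\langle F(z_i)x_i,y_i\rangle$.

3 $\to$ 2: Consider the vector space of tuples $\mu=(\mu_0,\dots,\mu_k)$ of finite rank operators from $\M$ to $\N$. Vandermonde matrices are invertible, so each $\mu$ is a finite sum of tuples
$$
e(z,x,y)=(z^j\,x\otimes y)_{j=0}^k,\qquad z\in\T,\ x\in\N,\ y\in\M.
$$
Let $p(\mu)$ be the infimum of $\sum_i\|x_i\|\|y_i\|$ over these representations. Then $p$ is a seminorm. On the subspace $\mu_1=\dots=\mu_k$ define
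$$
\phi(\mu)=\tr\big(T(\mu_0-\mu_1)+S\mu_1\big).
$$
Condition 3 says that $|\phi|\le p$ there. Extend $\phi$ by the Hahn-Banach theorem, keeping this bound. For each $z\in\T$, the sesquilinear form $\phi(e(z,x,y))$ is bounded by $1$, and it is a polynomial in $z$ of degree at most $k$. It therefore equals $\langle F(z)x,y\rangle$ for an operator polynomial $F$ which is contractive on $\T$. Evaluating $\phi$ at $(x\otimes y,0,\dots,0)$ and at $e(1,x,y)$ gives $F(0)=T|_\N$ and $F(1)=S$.

4 $\to$ 2: Let $T_i=P_{1,i}\cdots P_{n,i}\to T$. For $x=T^*u$ we have
$$
\|x-P_{n,i}x\|\le\|(T^*-T_i^*)u\|\to0.
$$
Thus $P_{n,i}\to I$ strongly on $\N$, and similarly $P_{1,i}\to I$ strongly on $\M$. The polynomials $F_i=P_\M B_{P_{2,i}}\cdots B_{P_{n-1,i}}|_\N$ belong to $\cF_k(\M,\N)$, and it follows that $F_i(0)\to T|_\N$ weakly. Any cluster point of $(F_i)$ solves (\ref{int}).

1 $\to$ 4: The range of $(P_\M+P_\N)^{1/2}$ is $\M+\N$, which is not closed. Hence there is an orthonormal sequence $(e_j)$ with $P_\M e_j\to0$ and $P_\N e_j\to0$, so $Te_j\to0$ and $T^*e_j\to0$. Then $\chi(a)=\lim_j\langle ae_j,e_j\rangle$ is a character of the unital C$^*$-algebra generated by $T$. It vanishes at $T$ and on the compact operators in that algebra. Voiculescu's theorem \cite{Vo} says that the identity representation of a separable unital C$^*$-subalgebra of $L(\cH)$ is approximately unitarily equivalent to its direct sum with any unital representation, on a separable space, which annihilates the compact operators in the algebra. Applied to $\chi(\cdot)I_\cH$, it shows that $T$ is a norm limit of operators unitarily equivalent to $T\oplus0$.
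\end{proof}

\begin{cor}\label{convex}
Let $\M,\N$ be closed subspaces. Suppose that $\|P_\M P_\N\|<1$, or that $\dim\N\le\dim(\M^\perp\cap\N^\perp)$, or that $\dim\M+\dim\N\le\dim\cH<\infty$. Then $\ZZ_k(\M,\N)$ is convex and compact in the weak operator topology.
\end{cor}

\begin{proof}
By Theorem \ref{fixed} and Proposition \ref{delta}, it is the image of the whole of $\cF_k(\M,\N)$ under $F\mapsto F(0)P_\N$.
\end{proof}

\begin{cor}
Let $T\in L(\cH)$.
\begin{enumerate}
\item If $T\in\XX_n$ has finite rank $r$, then its $n$ factors can be chosen with ranges in one subspace of dimension at most $2r$.
\item If $T$ has enough room and is a convex combination of products of $k$ positive contractions, then $T\in\XX_{k+2}$.
\end{enumerate}
\end{cor}

\begin{proof}
1. If $\dim\cH>2r$, restrict $T$ to a subspace of dimension $2r$ containing $\M+\N$. The restriction satisfies (R2) and gives the same problem (\ref{int}).

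2. If $0\le A\le I$, then $A+z(I-A)$ is contractive on $\T$. Substitute it for each factor $A$ in the expression of $T$. This gives a contractive polynomial $\Phi$ of degree at most $k$ with $\Phi(0)=T$ and $\Phi(1)=I$. Take $F=P_\M\Phi|_\N$.
\end{proof}

\begin{rem}
For matrices, (\ref{int}) is a semidefinite feasibility problem. Indeed, by Theorem \ref{FR}, $\sum_{j=0}^kF_jz^j$ is contractive on $\T$ if and only if there is a block matrix $(H_{ij})\ge(F_i^*F_j)$ with $\sum_iH_{ii}=I$ and $\sum_iH_{i,i+j}=0$ for $1\le j\le k$. A Schur complement makes this condition linear in the unknowns. For a matrix with enough room, the factors are then obtained from one spectral factorization and the recursion of Lemma \ref{peel}.
\end{rem}

\section{The set of products $P_1P_2P_3$}

Sebesty\'en's criterion says that $T\in\XX_2$ if and only if the quadratic form
$$
\kappa(x)=\langle Tx,x\rangle-\|Tx\|^2
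$$
vanishes on $\N$. For three factors, $\kappa(x)$ may lie in a region bounded by a parabola. Put $K=P_\N(T-T^*T)|_\N$ and
$$
\Delta_T(z)=P_\N P_{\M^\perp}|_\N+(1-\bar z)K+(1-z)K^*\qquad(z\in\T).
$$

\begin{teo}\label{X3}
For $T\in L(\cH)$, these conditions are equivalent:
\begin{enumerate}
\item $T\oplus0\in\XX_3$;
\item inequality (\ref{three}) holds;
\item $|\kappa(x)|-\re\kappa(x)\le\frac12\dist(x,\M)^2$ for all $x\in\N$;
\item $\Delta_T(z)\ge0$ for all $z\in\T$.
\end{enumerate}
If $T$ has enough room, they are equivalent to $T\in\XX_3$. An arbitrary operator $T$ of finite rank belongs to $\XX_3$ if and only if
$$
\Delta_T(z)\ge0\quad\text{and}\quad\rank\Delta_T(z)\le\dim N(T)\qquad(z\in\T).
$$
\end{teo}

\begin{proof}
The only polynomial of degree at most one with the values required in (\ref{int}) is $F(z)=(T+z(P_\M-T))|_\N$. For $x\in\N$ and $y\in\M$, the maximum of $|\langle F(z)x,y\rangle|$ over $\T$ is the left side of (\ref{three}). Next, $\langle Tx,P_\M x-Tx\rangle=\kappa(x)$. Comparing $\|F(z)x\|^2$ with $\|F(1)x\|^2=\|P_\M x\|^2$, we get
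$$
\|x\|^2-\|F(z)x\|^2=\|P_{\M^\perp}x\|^2+2\re\big((1-\bar z)\kappa(x)\big)=\langle\Delta_T(z)x,x\rangle.
$$
The minimum of this expression over $\T$ is $\dist(x,\M)^2+2\re\kappa(x)-2|\kappa(x)|$. So each of 2, 3 and 4 says that $F$ is contractive on $\T$, and $\Delta_T=I-F^*F$. Apply Theorems \ref{main} and \ref{stable}.
\end{proof}

\begin{rem}\label{AGrem}
a) Whenever $\M+\N$ is closed, Proposition \ref{delta}(2) with $\Delta=\Delta_T$ makes the criterion for $T\in\XX_3$ explicit. For example, let $\M=\N$. Condition 3 becomes $T-T^*T\ge0$, that is, $0\le T\le I$. In this case $\Sigma(z)=|1-z|^2(T-T^2)|_\N$, and the dimension condition is $\rank(T-T^2)\le\dim N(T)$. This is the theorem of Arias and Gudder in $L(\cH)$.

b) For $n=3$ only the degree one case of Theorem \ref{FR} is needed. That case is closely related to T. Ando's description of the operators of numerical radius at most one \cite{A}.
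\end{rem}

The optimality of the canonical factorization, proved in \cite{CM} for two factors, has the following counterpart.

\begin{cor}
Let $T\in\XX_3$ and let $\M+\N$ be closed. There is $Q_T\in\cP$ such that $T=P_\M Q_TP_\N$ and every factorization $T=P_1P_2P_3$ satisfies
$$
P_1\ge P_\M,\qquad P_3\ge P_\N,\qquad\|x-P_2x\|\ge\|x-Q_Tx\|\quad(x\in\N).
$$
\end{cor}

\begin{proof}
The first two inequalities were noted before (\ref{ends}), and they give $T=P_\M P_2P_\N$. Let $F$ be as in the preceding proof. By Proposition \ref{delta}(2), the construction in Theorem \ref{fixed} can be applied to the outer complement $G$ of $F$. It gives $Q_T$ with $T=P_\M Q_TP_\N$ and $\|Q_Tx\|^2=\|Tx\|^2+\|G(0)x\|^2$ for $x\in\N$. Since $F$ is unique, $G'=P_{\M^\perp}B_{P_2}|_\N$ is another complement of $F$, and $\|P_2x\|^2=\|Tx\|^2+\|G'(0)x\|^2$. By (\ref{outer}), $\|P_2x\|\le\|Q_Tx\|$.
\end{proof}

\section{Products of four or more projections}

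For operators with enough room, membership in $\XX_2$ or $\XX_3$ can be decided from $\M$, $\N$ and one value $Tx$ at a time. With more factors, no fixed number of vectors suffices.

\begin{teo}\label{nolocal}
Let $n\ge4$ and $d\ge1$. There is $T\in L(\C^{2d})$ of rank $d$ such that:
\begin{enumerate}
\item neither $T$ nor $T\oplus0$ belongs to $\XX_n$;
\item for all subspaces $\cV,\cW\subseteq\C^{2d}$ with $\dim\cV+\dim\cW<d$, there is $T'\in\XX_n$ with
$$
R(T')=R(T),\quad N(T')=N(T),\quad T'|_\cV=T|_\cV,\quad T'^*|_\cW=T^*|_\cW.
$$
\end{enumerate}
\end{teo}

\begin{proof}
Put $k=n-2\ge2$. We construct a boundary point of a convex set $\ZZ_k(\M,\N)$ at which every nonzero supporting functional has full rank.

\medskip
\emph{Step 1: a recursion.} Let $A$ be a positive semidefinite $d\times d$ matrix and $U$ a unitary one. We define $2d\times d$ matrices $Y_0,\dots,Y_{k+1}$ of rank $d$, starting from
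$$
Y_0=\begin{pmatrix}I\\-A\end{pmatrix},\qquad Y_1=\begin{pmatrix}I\\0\end{pmatrix}.
$$
For $j\ge1$ we use the notation
$$
\Gamma_j=Y_j^*Y_j,\qquad Z_j=Y_j\Gamma_j^{-1},\qquad E_j=U\Gamma_j^{-1},\qquad Q_j=Y_jZ_j^*.
$$
Thus $Q_j$ is the projection onto $R(Y_j)$, and $Y_1=Q_1Y_0$. Suppose that $Y_j=Q_jY_{j-1}$ has rank $d$. Then $Y_j^*Y_{j-1}=\Gamma_j$, so the matrix
$$
\Psi_j=(Y_j-Y_{j-1})E_j+Y_jE_j^*
$$
satisfies $Y_j^*\Psi_j=U^*$. In particular it has rank $d$. Put
$$
Y_{j+1}=P_{R(\Psi_j)}Y_j=\Psi_j(\Psi_j^*\Psi_j)^{-1}U.
$$
This matrix has rank $d$, and $Y_{j+1}=Q_{j+1}Y_j$. Since $\Gamma_{j+1}^{-1}=U^*\Psi_j^*\Psi_jU$, we obtain
\begin{equation}\label{rec}
(Y_j-Y_{j-1})E_j+Y_jE_j^*=Y_{j+1}E_{j+1}^*=Z_{j+1}U^*\qquad(1\le j\le k).
\end{equation}
From $Y_{j+1}^*Y_j=\Gamma_{j+1}$ we also get
\begin{equation}\label{dual}
Z_{j+1}^*Y_j=I,\qquad Q_jZ_{j+1}=Z_j\qquad(1\le j\le k).
\end{equation}
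The first terms are
\begin{equation}\label{first}
\Gamma_1=I,\qquad\Psi_1=\begin{pmatrix}U^*\\AU\end{pmatrix},\qquad\Gamma_2^{-1}=I+U^{-2}A^2U^2.
\end{equation}

\medskip
\emph{Step 2: choice of $A$ and $U$.} For $2d\times d$ matrices $W_0,\dots,W_k$ put
$$
q(W_0,\dots,W_k)=2\re\sum_{j=1}^k\tr\big(E_jW_j^*(W_j-W_{j-1})\big).
$$
The $E_j$ depend continuously on $(A,U)$, and they all equal $I$ at $(0,I)$. At that point, in Hilbert-Schmidt norms and with $W_0=0$,
$$
q(0,W_1,\dots,W_k)=\sum_{j=1}^k\|W_j-W_{j-1}\|_2^2+\|W_k\|_2^2.
$$
Hence $q(0,\cdot)$ is positive definite for $(A,U)$ near $(0,I)$.

Fix such a pair as follows. The matrix $A$ is diagonal with distinct, small, positive entries, and $U=e^{itJ}$, where $J$ is the projection onto the span of $(1,\dots,1)$ and $t>0$ is small. Then $\re\tr U>0$, and all off-diagonal entries of $U^2=I+(e^{2it}-1)J$ are nonzero. So only scalar matrices commute with both $A^2$ and $U^2$. Since $A$ is invertible, $Y_0-Y_1$ is injective. By (\ref{first}), $R(Y_1)\cap R(\Psi_1)=\{0\}$, so $Y_1-Y_2=(I-Q_2)Y_1$ is injective too.

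Put $\N=R(Y_0)$, $\M=R(Y_{k+1})$, $\ZZ=\ZZ_k(\M,\N)$ and
$$
T_0=P_\M Q_k\cdots Q_1P_\N.
$$
Since $T_0Y_0=Y_{k+1}$, the operator $T_0$ has rank $d$. By Corollary \ref{convex}, $\ZZ$ is a compact convex subset of $\cL=\{T':T'=P_\M T'P_\N\}$. For a $d\times d$ matrix $\tau$ define
$$
\phi_\tau(T')=\re\tr(U\tau Z_{k+1}^*T'Y_0)\qquad(T'\in\cL).
$$
Note that $\phi_\tau(T_0)=\re\tr(U\tau)$.

\medskip
\emph{Step 3: $\phi_I$ attains its maximum over $\ZZ$ at $T_0$.} The function
$$
f(W_1,\dots,W_k)=q(Y_0,W_1,\dots,W_k)-2\re\tr(E_{k+1}Y_{k+1}^*W_k)
$$
is convex, because its quadratic part is $q(0,\cdot)$. At $(Y_1,\dots,Y_k)$, its derivative with respect to $W_j$ in a direction $H$ is
$$
2\re\tr\Big(H^*\big[(Y_j-Y_{j-1})E_j+Y_jE_j^*-Y_{j+1}E_{j+1}^*\big]\Big).
$$
This vanishes by (\ref{rec}), so $(Y_1,\dots,Y_k)$ minimizes $f$.

Given $T'=P_\M Q_k'\cdots Q_1'P_\N\in\ZZ$, take $W_0=Y_0$ and $W_j=Q_j'W_{j-1}$. Then $W_j^*(W_j-W_{j-1})=0$, so $f(W_1,\dots,W_k)=-2\phi_I(T')$. For $Q_j'=Q_j$ we have $W_j=Y_j$. Hence $\phi_I(T')\le\phi_I(T_0)$.

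\medskip
\emph{Step 4: if $\phi_\tau$ attains its maximum over $\ZZ$ at $T_0$, then $\tau$ is scalar.} Let $j\in\{1,2\}$; this is where $k\ge2$ is used. Replace the factor $Q_j$ of $T_0$ by an arbitrary $Q\in\cP$. By (\ref{dual}), the value of $\phi_\tau$ becomes $\re\tr(QC_j)$, where
$$
C_j=Y_{j-1}U\tau Z_{j+1}^*.
$$
This value is maximal at $Q=Q_j$. Differentiating along unitary conjugates of $Q_j$ shows that $Q_j$ commutes with $C_j+C_j^*$. Therefore
$$
0=(I-Q_j)(C_j+C_j^*)Y_j=(Y_{j-1}-Y_j)U\tau+(I-Q_j)Z_{j+1}\tau^*U^*\Gamma_j.
$$
Applying $I-Q_j$ to (\ref{rec}) gives $(I-Q_j)Z_{j+1}=-(Y_{j-1}-Y_j)U\Gamma_j^{-1}U$. Substitute this and cancel the injective matrix $(Y_{j-1}-Y_j)U$. The result is
$$
\Gamma_j\tau\Gamma_j^{-1}=U\tau^*U^*\qquad(j=1,2).
$$
For $j=1$ it reads $\tau=U\tau^*U^*$. Together with its adjoint, this shows that $\tau$ commutes with $U^2$. The case $j=2$ then shows that $\tau$ commutes with $\Gamma_2$, and hence with $A^2$ by (\ref{first}). So $\tau$ is scalar.

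\medskip
\emph{Step 5: the operator $T$.} Let $\CC$ be the intersection of $\ZZ$ with a closed ball centred at $T_0$, small enough that all elements of $\CC$ have rank $d$. They then have range $\M$ and nullspace $\N^\perp$. By convexity, a functional which attains its maximum over $\CC$ at $T_0$ does so over $\ZZ$ as well. By Step 4, the continuous and positively homogeneous function
$$
h(\tau)=\max_\CC\phi_\tau-\phi_\tau(T_0)
$$
is strictly positive on the compact set of singular matrices of norm one. Thus there is $\eta>0$ with $h(\tau)\ge\eta\|\tau\|$ for all singular $\tau$.

Put $T=(1+\eta/d)T_0$. Since $|\phi_\tau(T_0)|\le d\|\tau\|$,
\begin{equation}\label{sing}
\phi_\tau(T)\le\max_\CC\phi_\tau\qquad\text{for every singular }\tau.
\end{equation}
On the other hand $\phi_I(T)>\phi_I(T_0)$, so $T\notin\ZZ$ by Step 3. By (\ref{ends}), $T\notin\XX_n$. As $T$ satisfies (R2), Theorems \ref{main} and \ref{stable} give $T\oplus0\notin\XX_n$. This proves item 1.

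Finally, let $\dim\cV+\dim\cW<d$, and consider the real-linear map $\pi(T')=(T'P_\cV,P_\cW T')$ on $\cL$. Suppose that $\pi(T)\notin\pi(\CC)$. Separating $\pi(T)$ from this compact convex set gives a matrix $D=P_\cV D_1+D_2P_\cW$, of rank less than $d$, such that
$$
\re\tr(TD)>\max_{T'\in\CC}\re\tr(T'D).
$$
Every $T'\in\cL$ equals $Y_{k+1}(Z_{k+1}^*T'Y_0)Y_0^\dagger$. So $\re\tr(T'D)=\phi_\tau(T')$ for the singular matrix $\tau=U^*Y_0^\dagger DY_{k+1}$, contradicting (\ref{sing}). Hence $\pi(T)=\pi(T')$ for some $T'\in\CC$, which is item 2.
\end{proof}

In particular, for $n\ge4$ the number of terms in Theorem \ref{stable}(3) cannot be bounded independently of the dimension. Nor is there an analogue of Crimmins' identity or of the inequalities $\Delta_T(z)\ge0$. For matrices, both of these have the form considered below, since $P_\M=TT^\dagger$ and $P_\N=T^\dagger T$.

\begin{cor}
Let $n\ge4$ and $s\ge1$. Let $\{p_\lambda\}$ be any family of $s\times s$ matrices whose entries are polynomials of degree at most $s$ in four noncommuting variables. If the inequalities
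$$
p_\lambda(T,T^*,T^\dagger,T^{*\dagger})\ge0
$$
hold for all matrices $T\in\XX_n$, then they also hold for some matrix $T\notin\XX_n$ which has enough room.
\end{cor}

\begin{proof}
Take $T$ from Theorem \ref{nolocal} with $d=2s\,4^{s+1}$. Given $\xi=(\xi_1,\dots,\xi_s)$ in $(\C^{2d})^s$, let $\cV=\cW$ be spanned by the vectors $w\xi_i$, where $w$ is a word of length at most $s$ in $T,T^*,T^\dagger,T^{*\dagger}$. Then $2\dim\cV<d$, and we obtain $T'$ as in the theorem.

If $u=T^\dagger v$ lies in $\cV$, then $u\in\N$ and $T'u=Tu=P_\M v$, so $T'^\dagger v=u$. The same holds for the adjoints. By induction on the length of $w$, each vector $w\xi_i$ is unchanged when $T$ is replaced by $T'$. Hence $\langle p_\lambda\xi,\xi\rangle$ has the same value at $T$ as at $T'$, and this value is nonnegative.
\end{proof}

\section{On the number of factors}

If $T$ has enough room and is not a projection, Theorem \ref{main} identifies the least number of factors of $T$ as two plus the least degree of a contractive polynomial with the values prescribed in (\ref{int}). We finish with two explicit consequences.

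For $m\ge3$, let $\Pi_m$ be the convex hull of the $m$-th roots of unity, and let
$$
\Omega_m=\{w^m:w\in\Pi_m\}=\Big\{\rho e^{i\psi}:\ \rho\ge0,\ 0\le\psi<2\pi,\ \rho^{1/m}\cos\frac{\pi-\psi}m\le\cos\frac\pi m\Big\}.
$$
This region, and the scalar averaging argument used below, are known from work on numerical ranges of products of projections \cite{SNW} and on Bargmann invariants \cite{PGNG}. Item 2 of the next theorem is a sharp estimate of the kind studied by Oikhberg \cite{O}.

\begin{teo}\label{number}
Let $n\ge4$ and $m=n-1$, and let $T$ have enough room.
\begin{enumerate}
\item If $T$ is normal, then $T\in\XX_n$ if and only if $\sigma(T)\subseteq\Omega_m$.
\item If $\|T\|\le\cos^m(\pi/m)$, then $T\in\XX_n$. This constant cannot be increased.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\omega=e^{2\pi i/m}$. We first show that (\ref{int}) is solvable whenever $T$ is the compression of a normal operator $C$ on a space $\cK\supseteq\cH$ with $\sigma(C)\subseteq\Omega_m$.

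For $\lambda\in\Omega_m$, the $m$-th root of $\lambda$ with argument in $[0,2\pi/m)$ lies in the triangle with vertices $0,1,\omega$. Take its barycentric coordinates and spread the weight of $0$ evenly over the roots of unity. This gives Borel functions $a_0,\dots,a_{m-1}\ge0$ with $\sum_la_l=1$ and $(\sum_l\omega^la_l(\lambda))^m=\lambda$. Define isometries $V_j:\cK\to\cK^m$ by
$$
V_jx=\big(\omega^{-jl}a_l(C)^{1/2}x\big)_{l=0}^{m-1},
$$
and put $Q_j=V_jV_j^*$. Then $V_m=V_0$ and $V_{j+1}^*V_j=\sum_l\omega^la_l(C)$. So the polynomial $\Phi=V_0^*B_{Q_{m-1}}\cdots B_{Q_1}V_0$ is contractive on $\T$, with $\Phi(0)=C$ and $\Phi(1)=I$. Hence $P_\M\Phi|_\N$ solves (\ref{int}).

By Theorem \ref{main}, this proves sufficiency in item 1. The set $\Omega_m$ contains the disc $|\lambda|\le r$, where $r=\cos^m(\pi/m)$, and an operator of norm at most $r$ is a compression of $r$ times a unitary operator. This proves the first claim of item 2.

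Now let $T\in\XX_n$ be normal. By (\ref{ends}), $T=P_\N Q_{m-1}\cdots Q_1P_\N$ for some $Q_j\in\cP$. Let $x\in\N$ be a unit vector with $\lambda=\langle Tx,x\rangle\ne0$. Put $x_0=x_m=x$, and for $0<j<m$ let $x_j$ be the normalization of $Q_j\cdots Q_1x$. Then
$$
\lambda=\prod_{j=0}^{m-1}\langle x_j,x_{j+1}\rangle.
$$
Multiply $x_1,\dots,x_{m-1}$ by unimodular scalars so that all $m$ factors have the same argument. Their arithmetic mean belongs to the numerical range of the cyclic shift on $\cH^m$, which is $\Pi_m$. By the inequality of the arithmetic and geometric means, an $m$-th root of $\lambda$ lies on the segment from $0$ to this mean. Thus $\lambda\in\Omega_m$. Since $\Omega_m$ is closed and contains $0$, it contains $\sigma(T)$.

Finally, $-t\notin\Omega_m$ for $t>r$. So the matrix $\mathrm{diag}(-t,0)$ shows that $r$ is optimal.
\end{proof}

For instance, every matrix of norm at most $1/8$ whose rank is at most half its size is a product of four projections.

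\begin{rem}
Condition (R2) is sharp for every $n\ge3$. For $n=3$ this follows from Remark \ref{AGrem}. For $n\ge4$, let $m=n-1$ and $T=-\cos^m(\pi/m)P_\N$, so that $T\oplus0\in\XX_n$. Suppose that $T\in\XX_n$. In the preceding proof, equality then holds in the inequality of the means for every unit vector $x\in\N$. Hence $\|Q_1x\|=\cos(\pi/m)$, that is, $P_\N Q_1P_\N=\cos^2(\pi/m)P_\N$. By Remark \ref{AGrem}, $\dim\N\le\dim N(T)$. So this operator belongs to $\XX_n$ exactly when $\rank(T-T^2)\le\dim N(T)$.
\end{rem}

\end{document}
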